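\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem 4.2}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\LH}{\mathcal L(H_B)}
\newcommand{\QH}{\mathcal Q(H_B)}
\newcommand{\Ext}{\mathrm{Ext}^1_{\mathbb Z}}
\newcommand{\Pext}{\mathrm{Pext}^1_{\mathbb Z}}
\newcommand{\Hom}{\mathrm{Hom}_{\mathbb Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}

\title[Quasidiagonal classes and pure extensions]{Quasidiagonal Classes and Pure Extensions:\\ A Short Proof of Schochet's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C. Schochet computed $QD(A,B)$, the set of quasidiagonal classes in $KK_1(A,B)$, by way of the topology of the Kasparov groups. We give a direct proof of his result.

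\medskip\noindent\textbf{Theorem.} \emph{Let $A$ and $B$ be separable $C^*$-algebras, with $A$ quasidiagonal relative to $B$ and satisfying the Universal Coefficient Theorem. Then, as subgroups of $KK_1(A,B)$,}
\[
QD(A,B)=\Pext(K_*(A),K_*(B))_0 .
\]

The Universal Coefficient Theorem turns a pure extension of groups into an extension of $A$ by $c_0(B)\otimes\K$ which has the given class in every coordinate. An Eilenberg swindle then shows that the absorbing representatives of that class are limits of split extensions. Neither $K$-theory with coefficients nor continuity of the Kasparov product is used.
\end{abstract}

\maketitle

\section{Introduction: Quasidiagonality and Purity}

This note gives a short proof of the theorem of Schochet \cite[Theorem 2.3]{S3} which computes the quasidiagonal classes in $KK_1(A,B)$ from the $K$-theory of $A$ and $B$.

An operator is quasidiagonal in the sense of Halmos \cite{H} if it asymptotically commutes with a sequence of finite rank projections increasing to the identity. The same condition can be imposed on an extension
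\[
0\to B\otimes\K\to E\to A\to 0,
\]
with the projections taken from the ideal. For $B=\mathbb C$, Brown, Douglas and Fillmore \cite{BDF} and L.G. Brown \cite{Br} related this condition to a topology on the group of extensions. Salinas \cite{Sa} treated general $B$. He proved that if $A$ is quasidiagonal relative to $B$, then the set $QD(A,B)$ of quasidiagonal classes equals $Z_1(A,B)$, the closure of zero in $KK_1(A,B)$.

Schochet \cite{S1,S2} identified $Z_1(A,B)$ with a group of pure extensions. He used the continuity of the Kasparov product, a filtration of $A$ up to $KK$-equivalence by commutative algebras, and the $\varprojlim^1$ sequences of Milnor and Jensen. His theorem is the combination of this identification with that of Salinas.

Dadarlat \cite{D1,D2} gave other proofs of Schochet's identification. The one in \cite{D2} is the simplest known to us. It establishes Pimsner's criterion for convergence in the Kasparov groups, using an absorption theorem for the coefficient algebra $C(\mathbb N\cup\{\infty\})\otimes B$, and then describes convergence by $K$-theory with coefficients \cite[3.2, 3.5, 4.1, 6.2]{D2}. To reach $QD(A,B)$ one must still add the theorem of Salinas.

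Our proof uses none of these results. Besides basic $K$-theory it needs only the following two facts, which are already required to state the theorem.

\medskip\noindent\textbf{1.1.}\quad
For separable $A$ and $B$, the group $KK_1(A,B)$ is naturally isomorphic to the group of invertible classes of extensions of $A$ by $B\otimes\K$. If $A$ is nuclear, every class is invertible (Kasparov \cite{K}; see \cite[15.8, 17.6.5, 18.5.4]{Bl}). A surjection $B\to B'$ acts on these classes by composing Busby maps with the induced map of corona algebras.

\medskip\noindent\textbf{1.2.}\quad
To say that $A$ satisfies the Universal Coefficient Theorem (UCT) means that for every separable $B$ the sequence
\[
0\to \Ext(K_*(A),K_*(B))_0\xrightarrow{\ \delta\ }KK_1(A,B)\xrightarrow{\ \gamma\ }\Hom(K_*(A),K_{*-1}(B))\to0
\]
is exact (\cite{RS}; see \cite[23.1]{Bl}). The sequence is natural in $A$ and $B$. The map $\gamma$ sends an extension to the boundary maps of its six-term sequence. When these vanish, $\delta^{-1}$ sends it to the pair of group extensions
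\[
0\to K_j(B)\to K_j(E)\to K_j(A)\to0,\qquad j=0,1.
\]
(Sign conventions do not affect what follows.)

\medskip
An extension of abelian groups $0\to H\to J\to G\to0$ is \emph{pure} if $H\cap mJ=mH$ for all $m\ge1$. The pure extensions form a subgroup $\Pext(G,H)$ of $\Ext(G,H)$. We shall prove the following.

\begin{main}
Let $A$ and $B$ be separable $C^*$-algebras. Assume that $A$ satisfies the UCT and is quasidiagonal relative to $B$. For $x\in KK_1(A,B)$ the following are equivalent:
\begin{enumerate}
\item Some extension representing $x$ is quasidiagonal.
\item $x\in\delta\big(\Pext(K_*(A),K_*(B))_0\big)$.
\item Every absorbing extension representing $x$ is quasidiagonal.
\end{enumerate}
Thus $\delta$ restricts to a natural isomorphism of topological groups
\[
\Pext(K_*(A),K_*(B))_0\cong QD(A,B),
\]
both being regarded as subgroups of $KK_1(A,B)$.
\end{main}

Schochet's theorem is the case of nuclear $A$. Nuclearity serves only to make all extensions invertible, and Dadarlat had already removed it from the computation of the closure of zero.

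Section 2 gives the definitions, shows that quasidiagonal extensions are pure on $K$-theory, and shows that quasidiagonality passes to limits. Both facts go back to Salinas \cite[4.4, 5.1, 5.2]{Sa}; for the first see also Brown and Dadarlat \cite{BD}. We include proofs but claim no novelty for them.

Section 3 lifts a pure class $x$ to a class in $KK_1(A,c_0(B))$ all of whose coordinates equal $x$. Section 4 deduces from such a lift that $x$ is represented by a limit of split extensions, and finishes the proof.

The simplification lies in these two steps. The idea of encoding approximation by one $KK$-class over an algebra of sequences belongs to Pimsner and Dadarlat, and the conclusions of both steps can be derived from \cite{D2}.\footnote{As we recall them, \cite{D1} also works with sequence algebras, and the proof of \cite[4.1]{D2} applies a universal multicoefficient theorem to one. Our references to \cite{Sa} and \cite{D1} otherwise rely on the accounts in \cite{S2,S3,D2}.} Splittings over finitely generated subgroups are used in a similar way in \cite[2.3]{S2}. The swindle is familiar from absorption theorems; compare \cite[Lemma 2.16]{DE}. What we contribute is the observation that, over $c_0(B)$, the ordinary UCT and a single swindle are enough.

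Throughout, $A$ and $B$ are separable. We put $D=B\otimes\K$ and identify $K_*(D)$ with $K_*(B)$. The multiplier algebra of $D$ is $\LH$, where $H_B$ is the standard Hilbert module, and $q:\LH\to\QH=\LH/D$ is the quotient map. Finite and countable direct sums of copies of $H_B$ are identified with $H_B$ by unitaries. The algebras of null sequences and of bounded sequences in $C$ are $c_0(C)$ and $\ell^\infty(C)$. A subscript $0$ on $\Ext$ or $\Pext$ denotes the sum of the two terms with arguments $(K_j(A),K_j(B))$, $j=0,1$.

\section{Quasidiagonal Extensions}

We describe an extension by its Busby map, a $*$-homomorphism $\tau:A\to\QH$. Its middle algebra is
\[
E_\tau=\{(T,a)\in\LH\oplus A: q(T)=\tau(a)\}.
\]
Write $\tau\sim\tau'$ if $\tau'=q(u)\tau(\cdot)q(u)^*$ for a unitary $u\in\LH$. An extension is \emph{trivial}, or split, if it lifts to a $*$-homomorphism into $\LH$. Two extensions have the same class if $\tau\oplus\rho\sim\tau'\oplus\rho'$ for some trivial $\rho$ and $\rho'$. An extension $\tau$ is \emph{absorbing} if $\tau\oplus\rho\sim\tau$ for every trivial $\rho$. Two facts follow at once from these definitions:
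\begin{itemize}
\item the sum of any extension with an absorbing one is absorbing;
\item absorbing extensions with the same class are related by $\sim$.
\end{itemize}

The extension $\tau$ is \emph{quasidiagonal} if $D$ has an approximate unit of projections $p_1\le p_2\le\cdots$ such that
\[
\|[p_n,T]\|\to0\qquad\text{for all }T\in q^{-1}(\tau(A)).
\]
This property is preserved by $\sim$. Hence the absorbing representatives of a class are either all quasidiagonal or all not, and $QD(A,B)$ is the set of classes in $KK_1(A,B)$ with a quasidiagonal absorbing representative. We say that $A$ is \emph{quasidiagonal relative to $B$} if $0\in QD(A,B)$.\footnote{In \cite{S3} quasidiagonality is treated as a property of the class, independent of the representative. This is to be understood for absorbing representatives, as in \cite[\S7]{GLN}. Theorem 4.2 shows that admitting arbitrary representatives does not change $QD(A,B)$. Remark 4.4 shows that absorption cannot be dropped from the hypothesis.}

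\begin{proposition}\label{pure}
Let $\tau$ be a quasidiagonal extension and let $i:D\to E_\tau$ be the inclusion. Then for $j=0,1$ the map $i_*:K_j(D)\to K_j(E_\tau)$ is injective and its image is a pure subgroup.
\end{proposition}

\begin{proof}
Let $D_\infty=\ell^\infty(D)/c_0(D)$. The coordinate maps give homomorphisms
\[
\textstyle\bigoplus_n K_j(D)=K_j(c_0(D))\longrightarrow K_j(\ell^\infty(D))\longrightarrow\prod_n K_j(D)
\]
whose composite is the inclusion. The first map is therefore injective for both $j$, and by the six-term sequence its cokernel is $K_j(D_\infty)$. So the second map induces
\[
\textstyle\kappa:K_j(D_\infty)\longrightarrow\prod_nK_j(D)\big/\bigoplus_nK_j(D).
\]

Let $(p_n)$ be an approximate unit as in the definition. Since it is quasicentral and consists of projections, the formula $\Phi(T,a)=(p_nTp_n)_n$ defines a $*$-homomorphism $\Phi:E_\tau\to D_\infty$. It sends $d\in D$ to the class of the constant sequence $d$. Thus $\kappa\Phi_*i_*(h)$ is the class of $(h,h,\dots)$ for each $h\in K_j(D)$.

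Suppose that $i_*(h)=my$ for an integer $m\ge0$, and let $(h_n)$ represent $\kappa\Phi_*(y)$. Then $h=mh_n$ for all large $n$. The case $m=0$ gives injectivity, and the cases $m\ge1$ give purity.
\end{proof}

\begin{lemma}\label{limit}
Let $\tau$ be an extension. Suppose there are quasidiagonal extensions $\tau_k$ with $\|\tau_k(a)-\tau(a)\|\to0$ for all $a\in A$. Then $\tau$ is quasidiagonal.
\end{lemma}

\begin{proof}
Choose dense sequences $(T_i)$ and $(d_i)$ in the unit balls of $q^{-1}(\tau(A))$ and $D$. We construct projections $0=p_0\le p_1\le\cdots$ in $D$ by induction.

Given $p=p_{n-1}$, put $\varepsilon=1/(5n)$. For large $k$, each of $T_1,\dots,T_n$ lies within $\varepsilon/3$ of $q^{-1}(\tau_k(A))$. A sufficiently late term $r$ of the approximate unit for such a $\tau_k$ is then a projection in $D$ with
\[
\|[r,T_i]\|<\varepsilon,\qquad\|rd_i-d_i\|<\varepsilon\quad(i\le n),\qquad\|rp-p\|<\varepsilon .
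\]
It remains to move $r$ so that it dominates $p$. The self-adjoint element $h=p+(1-p)r(1-p)\in D$ satisfies $hp=p$ and
\[
\|r-h\|=\|(pr-p)+(1-p)(rp-p)\|<2\varepsilon<\tfrac12 .
\]
Its spectrum therefore lies within $2\varepsilon$ of $\{0,1\}$. Let $p_n\in D$ be its spectral projection for $(\frac12,\infty)$. Then $p_n\ge p$ and $\|p_n-r\|<4\varepsilon$. Consequently $\|[p_n,T_i]\|<9\varepsilon$ and $\|p_nd_i-d_i\|<5\varepsilon$ for $i\le n$. By density, $(p_n)$ is the required approximate unit.
\end{proof}

\section{Purity and Null Sequences}

We begin with a statement about abelian groups. Let $\pr_n:\bigoplus_{\mathbb N}H\to H$ be the $n$th coordinate map.

\begin{proposition}\label{groups}
Let $G$ and $H$ be abelian groups with $G$ countable, and let $\xi\in\Pext(G,H)$. Then there is $\zeta\in\Ext(G,\bigoplus_{\mathbb N}H)$ with $(\pr_n)_*\zeta=\xi$ for every $n$.
\end{proposition}

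\begin{proof}
Represent $\xi$ by $0\to H\to J\to G\to0$. An element of $G$ of finite order $m$ has a lift of order $m$. Indeed, if $y$ is any lift, purity gives $my=mh$ with $h\in H$, and we take $y-h$.

Write $G$ as the union of finitely generated subgroups $G_1\subseteq G_2\subseteq\cdots$. Each $G_n$ is a direct sum of cyclic groups, so the extension splits over $G_n$. Extend a splitting arbitrarily to a set-theoretic section $s_n:G\to J$, and put
\[
\textstyle J'=\big\{(s_n(g)+h_n)_n:\ g\in G,\ (h_n)\in\bigoplus_{\mathbb N}H\big\}\subseteq\prod_{\mathbb N}J .
\]
For fixed $g,g'\in G$, the element $s_n(g)-s_n(g')-s_n(g-g')$ lies in $H$ and vanishes for large $n$. Hence $J'$ is a subgroup, and we have an extension
\[
\textstyle\zeta:\qquad0\to\bigoplus_{\mathbb N}H\to J'\to G\to0 .
\]
The $n$th coordinate map $J'\to J$ restricts to $\pr_n$ on the kernels and induces the identity on $G$. This says that $(\pr_n)_*\zeta=\xi$.
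\end{proof}

The UCT carries this over to $C^*$-algebras. Let $\ev_n:c_0(B)\to B$ be evaluation at $n$.

\begin{proposition}\label{lift}
Suppose that $A$ satisfies the UCT and that $x=\delta(\xi)$ with $\xi\in\Pext(K_*(A),K_*(B))_0$. Then there is $z\in KK_1(A,c_0(B))$ with $(\ev_n)_*z=x$ for every $n$.
\end{proposition}

\begin{proof}
The groups $K_j(A)$ are countable, and $K_j(c_0(B))=\bigoplus_{\mathbb N}K_j(B)$ with $\ev_n$ inducing $\pr_n$. Apply Proposition \ref{groups} to the two components of $\xi$ to obtain $\zeta\in\Ext(K_*(A),K_*(c_0(B)))_0$, and put $z=\delta(\zeta)$. By naturality of $\delta$,
\[
(\ev_n)_*z=\delta((\pr_n)_*\zeta)=\delta(\xi)=x.\qedhere
\]
\end{proof}

\section{Limits of Split Extensions}

The next proposition requires neither the UCT nor quasidiagonality.

\begin{proposition}\label{swindle}
Suppose that $z\in KK_1(A,c_0(B))$ satisfies $(\ev_n)_*z=x$ for every $n$. Let $\tau$ and $\sigma$ be absorbing extensions representing $x$ and $0$ respectively. Then there are extensions $\sigma_n\sim\sigma$ with
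\[
\|\sigma_n(a)-\tau(a)\|\to0\qquad\text{for all }a\in A .
\]
\end{proposition}

\begin{proof}
By 1.1, $z$ is represented by an extension $\alpha$ of $A$ by $c_0(B)\otimes\K=c_0(D)$ such that $\alpha\oplus\beta$ is trivial for some extension $\beta$. The multiplier algebra of $c_0(D)$ is $\ell^\infty(\LH)$. A homomorphic lift of $\alpha\oplus\beta$ is therefore a sequence of $*$-homomorphisms
\[
\pi_n=\begin{pmatrix}\varphi_n&\mu_n\\ \nu_n&\psi_n\end{pmatrix}:A\longrightarrow M_2(\LH)
\]
in which $(\varphi_n)_n$ lifts $\alpha$, while $(\mu_n(a))_n$ and $(\nu_n(a))_n$ belong to $c_0(D)$ for each $a$. Thus $q\varphi_n$ is an extension of class $(\ev_n)_*z=x$, and
\[
\varepsilon_n(a):=\max\{\|\mu_n(a)\|,\|\nu_n(a)\|\}\longrightarrow0 .
\]

Let $\pi_n'=\left(\begin{smallmatrix}\psi_n&\nu_n\\ \mu_n&\varphi_n\end{smallmatrix}\right)$ be the $*$-homomorphism obtained from $\pi_n$ by exchanging the two summands. On the module $H_B\oplus H_B\oplus\cdots$ consider the two maps
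\[
\rho_n=\pi_n\oplus\pi_n\oplus\pi_n\oplus\cdots,\qquad
\rho_n'=\varphi_n\oplus\pi_n'\oplus\pi_n'\oplus\cdots .
\]
The $2\times2$ blocks of $\rho_n$ occupy coordinates $(1,2),(3,4),\dots$, and those of $\rho_n'$ occupy $(2,3),(4,5),\dots$. The two maps have the same diagonal,
\[
\varphi_n\oplus\psi_n\oplus\varphi_n\oplus\psi_n\oplus\cdots .
\]
At $a\in A$, each differs from this diagonal by a direct sum of blocks of norm at most $\varepsilon_n(a)$. Hence
\[
\|\rho_n(a)-\rho_n'(a)\|\le2\varepsilon_n(a).\tag{$*$}
\]

Now $\rho_n$ is a $*$-homomorphism, so $q\rho_n$ is trivial. The map $\rho_n'$ is the sum of $\varphi_n$ and a $*$-homomorphism, so $q\rho_n'$ is an extension of class $x$. Adding $\sigma$ makes both absorbing, and therefore
\[
q\rho_n\oplus\sigma\sim\sigma,\qquad q\rho_n'\oplus\sigma\sim\tau .
\]
Choose a unitary which conjugates $q\rho_n'\oplus\sigma$ to $\tau$, and let $\sigma_n$ be the conjugate of $q\rho_n\oplus\sigma$ by the same unitary. Then $\sigma_n\sim\sigma$, and $(*)$ gives $\|\sigma_n(a)-\tau(a)\|\le2\varepsilon_n(a)$.
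\end{proof}

We can now prove Schochet's theorem.

\begin{theorem}\label{main}
Let $A$ and $B$ be separable $C^*$-algebras. Assume that $A$ satisfies the UCT and is quasidiagonal relative to $B$. For $x\in KK_1(A,B)$ the following are equivalent:
\begin{enumerate}
\item Some extension representing $x$ is quasidiagonal.
\item $x\in\delta\big(\Pext(K_*(A),K_*(B))_0\big)$.
\item Every absorbing extension representing $x$ is quasidiagonal.
\end{enumerate}
Thus $\delta$ restricts to a natural isomorphism of topological groups
\[
\Pext(K_*(A),K_*(B))_0\cong QD(A,B),
\]
both being regarded as subgroups of $KK_1(A,B)$.
\end{theorem}

\begin{proof}
By hypothesis there is a quasidiagonal absorbing extension $\sigma$ of class $0$.

(1) $\Rightarrow$ (2). By Proposition \ref{pure}, the six-term sequence of a quasidiagonal representative breaks into two pure short exact sequences. By 1.2, $\gamma(x)=0$ and $\delta^{-1}(x)$ is this pair of sequences.

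(2) $\Rightarrow$ (3). Let $\tau$ be an absorbing representative of $x$. By Propositions \ref{lift} and \ref{swindle}, $\tau$ is a pointwise limit of extensions $\sigma_n\sim\sigma$. These are quasidiagonal, so $\tau$ is quasidiagonal by Lemma \ref{limit}.

(3) $\Rightarrow$ (1). Adding $\sigma$ to any representative of $x$ gives an absorbing one.

So $QD(A,B)$ and the image of $\Pext(K_*(A),K_*(B))_0$ are the same subset of $KK_1(A,B)$. They therefore have the same group structure and the same relative topology. The isomorphism is natural because $\delta$ is.
\end{proof}

The two identifications from which the theorem was originally deduced now follow, under its hypotheses. Fix a dense sequence $(a_i)$ in the unit ball of $A$. The Brown--Salinas topology on $KK_1(A,B)$ is defined by the pseudometric
\[
d(x,y)=\inf\sum_{i\ge1}2^{-i}\|\tau(a_i)-\tau'(a_i)\|,
\]
where $\tau$ and $\tau'$ range over the absorbing representatives of $x$ and $y$. Thus $Z_1(A,B)=\{x:d(x,0)=0\}$.

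\begin{corollary}
Under the hypotheses of Theorem \ref{main},
\[
QD(A,B)=Z_1(A,B)=\delta\big(\Pext(K_*(A),K_*(B))_0\big).
\]
In particular the topology on this group is indiscrete.
\end{corollary}

\begin{proof}
If $x\in\delta(\Pext(K_*(A),K_*(B))_0)$, then $d(x,0)=0$ by Propositions \ref{lift} and \ref{swindle}. Suppose next that $d(x,0)=0$. The absorbing representatives of a class are unitarily equivalent, so any one for $x$ is a pointwise limit of unitary conjugates of $\sigma$. Hence $x\in QD(A,B)$ by Lemma \ref{limit}. Theorem \ref{main} gives the remaining inclusion.
\end{proof}

\begin{remark}
It would not be enough to assume that the zero class has a quasidiagonal representative which is merely injective. Let $A$ be the tensor product of $\mathcal O_\infty$ with the universal UHF algebra, and let $B=\mathbb C\oplus\mathcal O_2$. An embedding $\iota:A\to\mathcal O_2$ \cite{KP} gives an injective, trivial, quasidiagonal extension, lifted by $a\mapsto(0,\iota(a)\otimes1)$.

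Now let $\tau=(\tau_1,\tau_2)$ be any quasidiagonal extension of $A$ by $\K\oplus(\mathcal O_2\otimes\K)$. Since $A$ is simple, $\tau_1$ is zero or injective. If it were injective, the nuclear algebra $A$ would be quasidiagonal by the theorem of Davidson, Herrero and Salinas (see \cite[Theorem 7.1]{S3}). This is impossible because $A$ is infinite. So $\tau_1=0$, and $[\tau]=0$ because $KK_1(A,\mathcal O_2)=0$. On the other hand,
\[
\Pext(K_*(A),K_*(B))_0=\Ext(\mathbb Q,\mathbb Z)\ne0 .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bl} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{Br} L.G. Brown, \emph{The universal coefficient theorem for Ext and quasidiagonality}, in: Operator Algebras and Group Representations I, Pitman, 1984, 60--64.

\bibitem{BD} L.G. Brown and M. Dadarlat, \emph{Extensions of $C^*$-algebras and quasidiagonality}, J. London Math. Soc. (2) \textbf{53} (1996), 582--600.

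\bibitem{BDF} L.G. Brown, R.G. Douglas and P.A. Fillmore, \emph{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. \textbf{105} (1977), 265--324.

\bibitem{D1} M. Dadarlat, \emph{Approximate unitary equivalence and the topology of $\mathrm{Ext}(A,B)$}, in: $C^*$-Algebras (M\"unster, 1999), Springer, 2000, 42--60.

\bibitem{D2} M. Dadarlat, \emph{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. \textbf{228} (2005), 394--418; arXiv:math/0410400.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{On the classification of nuclear $C^*$-algebras}, Proc. London Math. Soc. \textbf{85} (2002), 168--210.

\bibitem{GLN} J. Gabe, H. Lin and P.W. Ng, \emph{Extensions of $C^*$-algebras}, arXiv:2307.15558.

\bibitem{H} P.R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem{K} G.G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Math. USSR-Izv. \textbf{16} (1981), 513--572.

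\bibitem{KP} E. Kirchberg and N.C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Sa} N. Salinas, \emph{Relative quasidiagonality and $KK$-theory}, Houston J. Math. \textbf{18} (1992), 97--116.

\bibitem{S1} C. Schochet, \emph{The fine structure of the Kasparov groups I: continuity of the $KK$-pairing}, J. Funct. Anal. \textbf{186} (2001), 25--61.

\bibitem{S2} C. Schochet, \emph{The fine structure of the Kasparov groups II: topologizing the UCT}, J. Funct. Anal. \textbf{194} (2002), 263--287.

\bibitem{S3} C. Schochet, \emph{The fine structure of the Kasparov groups III: relative quasidiagonality}, J. Operator Theory \textbf{53} (2005), 91--117. Numbering follows arXiv:math/0107090.

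\end{thebibliography}

\end{document}
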